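# Infinitely many natural tensor norms of order $n\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck's operations generate fourteen tensor norms of order two. Carando and Galicer showed that, for $n\ge3$, the same operations applied simultaneously in all variables generate six norms on symmetric $n$-fold tensors. We apply the operations one variable at a time, as Grothendieck did. For every $n\ge3$ we obtain infinitely many inequivalent norms, even after restriction to symmetric tensors. We also classify all natural norms whose construction leaves the last variable untouched.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. Tensor norms are finitely generated, so it suffices to compare them on finite-dimensional spaces. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ independent of the spaces. The injective and projective norms of order $n$ are $\varepsilon$ and $\pi$.

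Let $\alpha$ be a tensor norm of order $n$, evaluated on $E_1\otimes\dots\otimes E_n$. Its *$j$-th injective hull* $I_j\alpha$ is the norm induced by the embedding $E_j\subset\ell_\infty(B_{E_j^*})$. Its *$j$-th projective hull* $P_j\alpha$ is the quotient norm induced by $\ell_1(B_{E_j})\to E_j$. A tensor norm is *natural* if it is obtained from $\pi$ by finitely many of the operations $I_j$, $P_j$ and duality. For $n=2$ this is Grothendieck's definition.

### Known results

For $n=2$ there are exactly fourteen natural norms up to equivalence. This is due to Grothendieck [G] and Gordon–Lewis [GL]; see [DF, §27].

For $n\ge3$, Carando and Galicer [CG1, Theorem 3.2] proved that duality and the simultaneous hulls generate exactly six norms on symmetric tensors, and they determined the dominations among them. By [CG1, Lemma 3.5], these six are equivalent to restrictions of natural norms built with $I_1\cdots I_n$ and $P_1\cdots P_n$. An operator space classification for simultaneous hulls is given in [CDG]. One-variable hulls of higher order are mentioned in [CG2]. I know of no earlier result deciding whether they generate finitely many norms for any $n\ge3$.

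### New results

Put $m=n-1$. A *word* is a finite sequence $w=(w_1,\dots,w_\ell)$ of letters $I_j,P_j$ with $1\le j\le m$. We call $I_j$ and $P_j$ the *$j$-letters*. Let $\alpha_w$ be the result of applying $w_1$ to $\alpha$, then $w_2$, and so on. Let $w^*$ be the word with $I$ and $P$ interchanged, so that $(\varepsilon_w)'=\pi_{w^*}$. The natural norms built without touching the last variable are exactly the $\varepsilon_w$ and the $\pi_w$.

Write $\mathbf I=(I_1,\dots,I_m)$. Putting $\mathbf I$ in front of $w$ does not change $\varepsilon_w$.

A *shuffle* of words $u$ and $v$ is an interleaving that preserves the order within each word. It is *admissible* for $(u,v)$ if, for every $j$:

* **(S1)** after each $P_j$ of $u$, the next $j$-letter of $v$ exists and is $P_j$;
* **(S2)** after each $I_j$ of $v$, the next $j$-letter of $u$ exists and is $I_j$.

**Theorem A.** *Let $n\ge2$ and let $u,v$ be words, with $u$ beginning with $\mathbf I$. The following are equivalent:*

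1. *$\varepsilon_u\lesssim\varepsilon_v$;*
2. *$\varepsilon_u\le\varepsilon_v$;*
3. *$(u,v)$ has an admissible shuffle.*

*If these fail, there are $k\ge1$ and $\delta>0$ such that, for every $N$, some tensor $t\neq0$ on spaces of dimension at most $(3N)^k$ satisfies*
$$\varepsilon_u(t)\ge\delta\sqrt N\,\varepsilon_v(t).\tag{1}$$
*Moreover, $\pi_w\lesssim\varepsilon_v$ holds for no words $w,v$.*

By duality, the same criterion orders the norms $\pi_w$. So Theorem A decides, by a finite check, whether any two natural norms with an untouched last variable are equivalent.

For a sequence $\mathbf p=(p_1,\dots,p_k)$ in $\{1,\dots,m\}$, put
$$\beta_{\mathbf p}=\varepsilon_w,\qquad w=(\mathbf I,P_{p_1},\mathbf I,P_{p_2},\dots,\mathbf I,P_{p_k},\mathbf I).$$
Call $\mathbf p$ *reduced* if adjacent terms differ. Let $\beta^s_{\mathbf p}$ be the restriction of $\beta_{\mathbf p}$ to symmetric tensors. It is an s-tensor norm in the sense of [CG1].

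**Theorem B.** *Let $n\ge3$, let $\mathbf p$ be reduced and let $\mathbf q$ be arbitrary.*

* *(a) $\beta_{\mathbf p}\lesssim\beta_{\mathbf q}$ if and only if $\mathbf p$ is a subsequence of $\mathbf q$.*
* *(b) $\beta^s_{\mathbf p}\lesssim\beta^s_{\mathbf q}$ if and only if $\mathbf p$ is a subsequence of $\rho\mathbf q=(\rho(q_1),\rho(q_2),\dots)$ for some permutation $\rho$ of $\{1,\dots,m\}$.*

*In particular, there are infinitely many inequivalent natural norms of order $n$, even on symmetric tensors. The norms $\beta^s_{(1)},\beta^s_{(1,2)},\beta^s_{(1,2,1)},\dots$ form a strictly increasing chain between $\varepsilon_{n,s}$ and $\backslash\varepsilon_{n,s}/$. For $n\ge4$, the reduced sequences of length $k$ give at least $(n-2)^{k-1}/(n-2)!$ pairwise incomparable s-tensor norms.*

Thus the count of six in [CG1] depends on taking all hulls simultaneously, and two is the only order $n\ge2$ in which Grothendieck's list is finite. I do not classify the norms whose construction uses all $n$ variables.

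The main work is the proof of (1). We use a three-part Kashin decomposition as a finite-dimensional substitute for Paley's projection on $H^1$. The use of Kashin subspaces to separate ideal norms goes back to Figiel and Johnson [FJ]. Here $k$ copies of the decomposition are coupled by a multiplier in which a cancellation saves a factor $\sqrt N$.

## 2. Calculus of hulls

From now on, an $\ell_1$-space or $\ell_\infty$-space means a finite-dimensional one. We use the following standard facts. Their proofs are those of [DF, §20], with the other factors held fixed.

* The hulls are monotone, $I_j\alpha\le\alpha\le P_j\alpha$, and $(I_j\alpha)'=P_j(\alpha')$.
* The norm $I_j\alpha$ respects subspaces in the $j$-th variable. The $I_j$ commute with each other, and $I_j\varepsilon=\varepsilon$.
* Fix the factors other than $E_j$. Then $I_j\alpha=\alpha$ when $E_j$ is an $\ell_\infty$-space, and $I_j\alpha$ is determined by these values. The same holds for $P_j$ and $\ell_1$-spaces.

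The last fact gives the following rule.

**Absorption.** *If two successive $j$-letters of a word are equal, the earlier one can be deleted without changing $\alpha_w$.*

Indeed, suppose both are $P_j$. The norms with and without the earlier letter agree whenever $E_j$ is an $\ell_1$-space. This persists under operations in other variables, and the later $P_j$ depends only on these values. The case of $I_j$ is the same.

Deleting the $I$-letters, appending $P_1,\dots,P_m$ and absorbing gives
$$\varepsilon\le\varepsilon_w\le P_m\cdots P_1\varepsilon .\tag{2}$$
In particular, $\varepsilon_w=\varepsilon$ if $E_1,\dots,E_m$ are $\ell_1$-spaces. Also,
$$P_j\varepsilon=\varepsilon\quad\text{if all factors other than $E_j$ are $\ell_\infty$-spaces.}\tag{3}$$
In that case the injective product is an $\ell_\infty$-sum of copies of $E_j$, and one can lift coordinatewise.

**The last assertion of Theorem A.** Take $E_1=E_n=\ell_\infty^N$ and all other factors equal to $\mathbb K$. Then $\varepsilon_v=\varepsilon$ by (2) and (3), while $\pi_w=\pi$ by the dual of (2). The ratio of $\pi$ to $\varepsilon$ on $\ell_\infty^N\otimes\ell_\infty^N$ is unbounded, as Hadamard matrices show.

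**An admissible shuffle gives $\varepsilon_u\le\varepsilon_v$.** Regard the shuffle as a word $w$. Deleting the $P$-letters of $v$ from $w$ can only decrease the norm. By (S2), the next $j$-letter after any $I_j$ of $v$ is then another $I_j$. So the remaining letters of $v$ are absorbed, and $\varepsilon_u\le\varepsilon_w$. Similarly, deleting the $I$-letters of $u$ from $w$ can only increase the norm, and then the $P$-letters of $u$ are absorbed by (S1). Hence $\varepsilon_w\le\varepsilon_v$.

To finish Theorem A, we must prove (1) when there is no admissible shuffle. This occupies Sections 3–6.

## 3. Obstructions

A *$j$-window* of a word $w$ is a pair $(c,d)$ with $0\le c<d\le\infty$ such that:

* $c=0$ or $w_c=P_j$;
* $d=\infty$ or $w_d=I_j$;
* no $P_j$ occurs strictly between positions $c$ and $d$.

Two $j$-windows $(c,d)$ and $(c',d')$ of the same word satisfy
$$c<c'\ \Longrightarrow\ d<c'.\tag{4}$$

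A *box* is a tuple $(j;a,b;c,d)$, where $(a,b)$ is a $j$-window of $u^*$, $(c,d)$ is a $j$-window of $v$, and $b,d$ are not both infinite. We call $j$ its *label*. Since $u$ begins with $\mathbf I$, we always have $a>0$ and $u_a=I_j$.

A *chain* is a sequence of boxes $(j_r;a_r,b_r;c_r,d_r)$, $1\le r\le k$, such that
$$c_1=0\ \text{ or }\ b_1=\infty,\qquad\text{and}\qquad a_r<b_{r+1},\quad c_{r+1}<d_r\quad(r<k).\tag{5}$$
It is an *obstruction* if $d_k=\infty$.

**Lemma 1.** *If there is no obstruction, there is an admissible shuffle.*

*Proof.* Call a box *forced* if it ends a chain. By assumption, every forced box has $d<\infty$. Define the nondecreasing function
$$g(x)=\max\{d:\ (j;a,b;c,d)\text{ is forced and }a\le x\},\qquad\max\emptyset=0.$$
Shuffle so that exactly $g(x)$ letters of $v$ precede $u_x$. We first note:

(F) *A box is forced if $b=\infty$, or if $b<\infty$ and $c\le g(b)$.*

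This is clear if $b=\infty$ or $c=0$. Otherwise some forced box has $a'\le b$ and $c\le d'$. Both inequalities are strict, because the letters at those positions differ. So its chain can be extended by the given box.

Suppose (S1) fails at $u_b=P_j$. Let $d$ be the position of the first $j$-letter of $v$ beyond $g(b)$, or $\infty$ if there is none. Let $c$ be the position of the last $P_j$ of $v$ up to $g(b)$, or $0$ if there is none. Let $a$ be the position of the last $I_j$ of $u$ before $b$. These data form a box, which is forced by (F). Hence $d\le g(a)\le g(b)<d$, a contradiction.

Suppose (S2) fails at $v_d=I_j$. Let $b$ be the first position of a $j$-letter of $u$ with $g(b)\ge d$, or $\infty$ if there is none. Let $a$ be the position of the last $I_j$ of $u$ before $b$, so that $g(a)<d$. Let $c$ be the position of the last $P_j$ of $v$ before $d$, or $0$. Again these data form a forced box. Hence $g(a)\ge d$, a contradiction. ∎

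Call $(u,v)$ *exceptional* if, for some $j$, the last $j$-letter of $u$ is $P_j$ and the last $j$-letter of $v$ is $I_j$.

**Lemma 2.** *If $(u,v)$ is not exceptional and has an obstruction, it has one with the following properties.*

* *(O1) For $r>1$ we have $c_r>0$ and $b_r<\infty$. For $r<k$ we have $d_r<\infty$.*
* *(O2) The pairs $(a_r,c_r)$ are distinct.*
* *(O3) If $r\ne k$ and $c_r=c_k$, then $a_r>a_k$. If $b_1=\infty$, $r\ne1$ and $a_r=a_1$, then $c_r>c_1$.*
* *(O4) Among indices with the same $c_r$, the finite $d_r$ coincide. Among indices with the same $a_r$, the finite $b_r$ coincide.*

*Proof.* Take $k$ minimal. Then (O1) holds, since otherwise the chain could start later or stop earlier. In particular, indices with the same $a_r$, or the same $c_r$, have the same label. Increase every finite $b_r$ and $d_r$ to the largest finite value that still gives a window. This preserves (5) and gives (O4).

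Suppose $(a_r,c_r)=(a_{r'},c_{r'})$ with $r<r'$, and let $j$ be the common label. Unless $b_r=d_{r'}=\infty$, we can replace boxes $r,\dots,r'$ by the single box $(j;a_r,b_r;c_r,d_{r'})$, contradicting minimality. If $b_r=d_{r'}=\infty$, then $b_{r'}$ and $d_r$ are finite. So after position $a_r$ the word $u$ has a $P_j$ and no $I_j$, and after position $c_r$ the word $v$ has an $I_j$ and no $P_j$. This is the exceptional case. Thus (O2) holds.

Suppose $r<k$ and $c_r=c_k$. If $b_r$ were finite, we could set $d_r=\infty$ and stop at $r$. So $b_r=\infty$, and $a_r$ is the position of the last $I_{j_k}$ of $u$. By (O2), $a_r>a_k$.

Finally, suppose $b_1=\infty$, $r>1$ and $a_r=a_1$. If $d_r$ were finite, we could set $b_r=\infty$ and start at $r$. So $d_r=\infty$, and $c_r$ is the position of the last $P_{j_1}$ of $v$. By (O2), $c_r>c_1$. ∎

## 4. Transporting a tensor along a word

Let $\Omega=\{1,\dots,3N\}$ carry the uniform probability, and put $G=\mathbb K^\Omega$. We use the random form of Kashin's theorem ([K], [ST]; see [P, Chapter 6]):

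> There is an absolute constant $\kappa_0$ such that, with probability greater than $1/2$, a Haar-random $2N$-dimensional subspace of $\mathbb R^\Omega$ satisfies $\|f\|_{L_2}\le\kappa_0\|f\|_{L_1}$ for all its elements.

Apply this to two subspaces of one random orthogonal decomposition, and complexify if necessary. We obtain an orthogonal decomposition $G=G_{-1}\oplus G_0\oplus G_1$ into $N$-dimensional subspaces spanned by real functions, and an absolute constant $\kappa\ge1$, such that
$$\|f\|_2\le\kappa\|f\|_1\qquad\text{for } f\in G_0+G_{-1}\text{ and for } f\in G_0+G_1.\tag{6}$$
Let $Q_{-1},Q_0,Q_1$ be the orthogonal projections. For $f$ as in (6),
$$\|Q_0f\|_1\le\|Q_0f\|_2\le\kappa\|f\|_1.\tag{7}$$

A *pattern* is an element $\lambda\in\{-1,0,1\}^k$. Put $G_\lambda=\bigotimes_rG_{\lambda_r}$ and $Q_\lambda=\bigotimes_rQ_{\lambda_r}$. Choose real orthonormal bases of the three summands, and let $(e_\nu)$ be the resulting product basis of $G^{\otimes k}=\mathbb K^{\Omega^k}$. Define $\lambda(\nu)$ by $e_\nu\in G_{\lambda(\nu)}$.

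A *schedule* for a word $w$ of length $\ell$ assigns to each $r\le k$ a label $j_r$ and a $j_r$-window $(c_r,d_r)$. The indices with a given $(j_r,c_r)$ form a *group*, which *opens at* $c_r$. Each group carries a linear order. We require that the finite $d_r$ in a group coincide, and that an index with $d_r=\infty$ is the last of its group.

A group *kills* $\lambda$ if the first nonzero entry of $\lambda$ on that group exists and equals $-1$. A pattern is *good* if, whenever $\lambda_r=1$ and $d_r<\infty$, it is killed by some group that opens before $d_r$.

Let $J_j=\{r:j_r=j\}$. For $0\le x\le\ell$, put
$$O_j^x=\{r\in J_j:\ c_r\le x<d_r\}.$$
By (4), this set lies in a single group, so it is ordered. Let $K_j^x\subset G^{\otimes J_j}$ be the sum of the $G_\lambda$, $\lambda\in\{-1,0,1\}^{J_j}$, whose first nonzero entry on $O_j^x$ exists and equals $-1$. Put
$$E_j^x=L_1(\Omega^{J_j})/K_j^x,$$
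which is $\mathbb K$ if $J_j=\emptyset$. Regrouping coordinates by label, each $e_\nu$ has a class $[e_\nu]\in E_1^x\otimes\dots\otimes E_m^x$.

**Lemma 3.** *Let $Y$ be a normed space, and let $y_\nu\in Y$ vanish unless $\lambda(\nu)$ is good. Put*
$$t^x=\sum[e_\nu]\otimes y_\nu\in E_1^x\otimes\dots\otimes E_m^x\otimes Y,$$
*summing over those $\nu$ whose pattern is killed by no group opening at a position $\le x$. Then $\alpha_w(t^\ell)\le\kappa^k\alpha(t^0)$ for every tensor norm $\alpha$.*

*Proof.* Let $\gamma=\alpha_{(w_1,\dots,w_{x-1})}$, and let $w_x$ be a $j$-letter. Only the $j$-th space can change from $x-1$ to $x$.

Suppose $w_x=P_j$. No $j$-window contains $x$ in its interior, so $O_j^{x-1}=\emptyset$ and $E_j^{x-1}$ is an $\ell_1$-space. The quotient map onto $E_j^x$ sends $t^{x-1}$ to $t^x$. Therefore
$$P_j\gamma(t^x)\le P_j\gamma(t^{x-1})=\gamma(t^{x-1}).$$

Suppose $w_x=I_j$, and put $D=\{r:d_r=x\}$. This is an initial segment of $O_j^{x-1}$, and $O_j^x=O_j^{x-1}\setminus D$. If $D$ is nonempty, then $O_j^{x-1}$ is a whole group.

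The sums $t^{x-1}$ and $t^x$ run over the same $\nu$. Every good pattern in these sums vanishes on $D$. Indeed, it has no entry $1$ there, because it is good and has not been killed. It then has no entry $-1$ there, because the group containing $D$ would have killed it. So, in its $j$-th variable, $t^{x-1}$ lies in the image $S\subset E_j^{x-1}$ of $G_0^{\otimes D}\otimes G^{\otimes(J_j\setminus D)}$.

Let $f$ belong to the latter space and let $g\in f+K_j^{x-1}$. No pattern occurring in $g$ has first nonzero entry on $D$ equal to $1$. Apply $Q_0$ to the coordinates in $D$ one after another, in their order. At each step the current function lies in $G_0+G_{-1}$ in the coordinate being treated. By (7) and Fubini's theorem, the resulting function $\tilde g$ satisfies $\|\tilde g\|_1\le\kappa^{|D|}\|g\|_1$. Also $\tilde g\in f+K_j^x$.

Thus $[f]\mapsto[f]$ is a well-defined operator $S\to E_j^x$ of norm at most $\kappa^{|D|}$. Since $I_j\gamma$ respects subspaces in the $j$-th variable,
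$$I_j\gamma(t^x)\le\kappa^{|D|}I_j\gamma(t^{x-1})\le\kappa^{|D|}\gamma(t^{x-1}).$$
The sets $D$ for different $x$ are disjoint, so the lemma follows by induction on $x$. ∎

Each $O_j^\ell$ has at most one element. Since the projective norm respects quotients, the final spaces are the projective tensor products
$$E_j^\ell=\bigotimes_{r\in J_j}A_r,\qquad A_r=\begin{cases}L_1(\Omega),&d_r<\infty,\\ L_1(\Omega)/G_{-1},&d_r=\infty.\end{cases}\tag{8}$$
By the symmetry of (6), everything in this section also holds with $1$ and $-1$ interchanged.

## 5. The multiplier

Fix an obstruction as in Lemma 2. By (O1)–(O4), it gives two schedules.

* The *$v$-schedule*, for the word $v$, has windows $(c_r,d_r)$. Each group is ordered by decreasing $a_r$.
* The *$u$-schedule*, for the word $u^*$, has windows $(a_r,b_r)$. Each group is ordered by decreasing $c_r$. **For this schedule we interchange the roles of $1$ and $-1$.**

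We speak of $v$-good and $u$-good patterns accordingly. Call $\lambda$ *discarded* if $c_1=0$ and $\lambda_1=-1$.

**Lemma 4.** *There are real numbers $\mu_\lambda$, independent of $N$, with the following properties. We have $\mu_0=1$. Every pattern with $\mu_\lambda\ne0$ is discarded, or is both $u$-good and $v$-good. The operator $M=\sum_\lambda\mu_\lambda Q_\lambda$ satisfies*
$$\|M:L_\infty(\Omega^k)\to L_\infty(\Omega^k)\|\le CN^{(k-1)/2},$$
*with $C$ independent of $N$.*

*Proof.* On the cube $\{-1,1\}^k$, let $\xi_r$ and $\eta_r$ be the indicators of $\sigma_r=1$ and $\sigma_r=-1$. For a pattern $\lambda$, put
$$\chi_\lambda=\prod_{\lambda_r=1}\xi_r\prod_{\lambda_r=-1}\eta_r.$$
A sign sequence that starts with $1$ and ends with $-1$ has a $1$ immediately followed by $-1$. Hence
$$(1-\eta_1)(1-\xi_k)\prod_{r<k}(1-\xi_r\eta_{r+1})=0.\tag{9}$$
Expand, using $\xi_r\eta_r=0$. The left side becomes $1$ plus a signed sum of functions $\chi_\lambda$ with $\lambda\ne0$. In each of these patterns, an entry $1$ at $r<k$ is followed by $-1$, and an entry $-1$ at $r>1$ is preceded by $1$.

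Leave the discarded terms alone. For every other term, (5) gives:

* if $\lambda_r=1$ and $d_r<\infty$, some $p$ has $\lambda_p=-1$ and $c_p<d_r$;
* if $\lambda_r=-1$ and $b_r<\infty$, some $q$ has $\lambda_q=1$ and $a_q<b_r$.

If only one sign occurs in $\lambda$, these statements show that both goodness conditions are vacuous.

Otherwise, choose $p$ with $\lambda_p=-1$ and $c_p$ minimal, and $q$ with $\lambda_q=1$ and $a_q$ minimal. Then
$$\lambda_r=1\Rightarrow c_p<d_r,\qquad\qquad\lambda_r=-1\Rightarrow a_q<b_r.\tag{10}$$
The entries that could prevent the groups of $p$ and $q$ from killing $\lambda$ are those in
$$U=\{r:\lambda_r=1,\ c_r=c_p,\ a_r>a_p\},\qquad V=\{r:\lambda_r=-1,\ a_r=a_q,\ c_r>c_q\}.$$
By (4) and (10),
$$a_r>b_p>a_q\quad(r\in U),\qquad\qquad c_r>d_q>c_p\quad(r\in V).\tag{11}$$
In particular, $p,q\notin U\cup V$.

In $\chi_\lambda$, substitute $\xi_r=1-\eta_r$ for $r\in U$ and $\eta_r=1-\xi_r$ for $r\in V$. This expresses $\chi_\lambda$ as a signed sum of functions $\chi_{\lambda'}$. Each $\lambda'$ agrees with $\lambda$ off $U\cup V$, has no $1$ on $U$, and has no $-1$ on $V$. Since $\lambda'_p=-1$, we have $\lambda'\neq0$.

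Suppose $\lambda'_r=1$. Then either $r\in V$, or $\lambda_r=1$ and $r\notin U$. In both cases, by (10), (11) and the definition of $U$, we have $d_r>c_p$, and $r$ is not a predecessor of $p$ in the $v$-group of $p$. So that group kills $\lambda'$, and $\lambda'$ is $v$-good. The symmetric argument, with $q$, shows that $\lambda'$ is $u$-good.

We have now rewritten (9) in the form
$$\sum_\lambda(-1)^{|\lambda|}\mu_\lambda\chi_\lambda=0,\tag{12}$$
where $|\lambda|$ counts the nonzero entries, $\mu_0=1$, and $\mu$ has the required support.

Substitute $Q_0=\mathrm{id}-Q_1-Q_{-1}$ in each coordinate of $M$, and expand. For $\sigma\in\{-1,1\}^k$, the coefficient of $Q_\sigma$ is
$$\sum_\lambda(-1)^{k-|\lambda|}\mu_\lambda\chi_\lambda(\sigma),$$
which is $0$ by (12). So every remaining term has the identity in at least one coordinate. An orthogonal projection has norm at most $\sqrt{3N}$ on $L_\infty(\Omega)$. Each remaining term therefore has norm at most $(3N)^{(k-1)/2}$ on $L_\infty(\Omega^k)$. The coefficients do not depend on $N$. ∎

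## 6. End of the proof of Theorem A

Assume that $(u,v)$ has no admissible shuffle. We prove (1).

### The exceptional case

Let $j$ be as in the definition of an exceptional pair. Take $E_j=(G_0,\|\cdot\|_1)$, $E_n=(G_0,\|\cdot\|_2)$ and all other factors equal to $\mathbb K$. Then only the $j$-letters act. Let $t=\sum_i e_i\otimes e_i$ for a real orthonormal basis of $G_0$.

Since the last $j$-letter of $v$ is $I_j$, we may compute $\varepsilon_v(t)$ after enlarging $E_j$ to $L_1(\Omega)$. By (2), $\varepsilon_v(t)=\varepsilon(t)\le1$.

Since the last $j$-letter of $u$ is $P_j$, we have $\varepsilon_u(t)\ge P_j\varepsilon(t)$. The latter is the infimal cost of factoring the identity $(G_0,\|\cdot\|_2)\to(G_0,\|\cdot\|_1)$ through an $\ell_1$-space. The projection constant of $\ell_2^N$ is at least $\sqrt N/2$. By duality and (6), the cost is at least $\sqrt N/(2\kappa)$. This proves (1) with $k=1$.

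### The remaining case

By Lemmas 1 and 2, Section 5 applies. Let
$$Y=\bigoplus_{\lambda\ u\text{-good}}G_\lambda\subset L_\infty(\Omega^k),$$
with the supremum norm.

**A tensor with small $\varepsilon_v$-norm.** Put $y_\nu=0$ if $\lambda(\nu)$ is discarded, and $y_\nu=\mu_{\lambda(\nu)}e_\nu$ otherwise. By Lemma 4, these vectors lie in $Y$ and satisfy the hypothesis of Lemma 3 for the $v$-schedule.

Take $f_j$ in the unit ball of $(E_j^0)^*\subset L_\infty(\Omega^{J_j})$, and put $f=f_1\otimes\dots\otimes f_m$. If $c_1=0$, then $O_{j_1}^0=\{1\}$, so $\int fe_\nu=0$ whenever $\lambda(\nu)$ is discarded. Thus, whether or not $c_1=0$, contracting $t^0$ with $f_1,\dots,f_m$ gives $Mf$. Hence $\varepsilon(t^0)\le\|M\|$. The final tensor $t\in E_1\otimes\dots\otimes E_m\otimes Y$ of Lemma 3 satisfies
$$\varepsilon_v(t)\le C\kappa^kN^{(k-1)/2}.\tag{13}$$

**A dual tensor.** Define $y_\nu^*\in Y^*$ by $y_\nu^*(y)=\int ye_\nu$. It vanishes unless $\lambda(\nu)$ is $u$-good. Apply Lemma 3 to these vectors, with the $u$-schedule and $\alpha=\pi$. All $a_r$ are positive, so the initial tensor is
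$$z^0=\sum_\nu e_\nu\otimes y_\nu^*=\int_{\Omega^k}\Delta_\omega\otimes\mathrm{ev}_\omega\,d\omega.$$
Here $\Delta_\omega$ is the point mass at $\omega$ with $L_1$-norm one, and $\mathrm{ev}_\omega\in Y^*$ is evaluation at $\omega$. Each integrand is an elementary tensor of norm at most one, so $\pi(z^0)\le1$. The final tensor $z\in F_1\otimes\dots\otimes F_m\otimes Y^*$ satisfies
$$\pi_{u^*}(z)\le\kappa^k.\tag{14}$$

**Pairing the spaces.** By (8), $E_j$ and $F_j$ are the projective products of spaces $A_r$ and $B_r$, respectively, over $r\in J_j$. Here $B_r=L_1(\Omega)$ if $b_r<\infty$, and $B_r=L_1(\Omega)/G_1$ otherwise. Both $A_r$ and $B_r$ contain $G_0$. By (7), each of their norms on $G_0$ is at least $\kappa^{-1}\|\cdot\|_2$.

Since $b_r$ and $d_r$ are not both infinite, one of $A_r,B_r$ is $L_1(\Omega)$. Regard $G_0$ as a subspace of the other. The inclusion $G_0\to L_\infty(\Omega)=L_1(\Omega)^*$ then has norm at most $\kappa\sqrt{3N}$. Extend it to the whole space by applying Hahn–Banach in each coordinate. This gives a bilinear form $\phi_r$ on $A_r\times B_r$ such that
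$$\|\phi_r\|\le\kappa\sqrt{3N},\qquad\phi_r(f,g)=\int fg\quad(f,g\in G_0).$$
The products of these forms define operators $T_j:E_j\to F_j^*$ with $\prod_j\|T_j\|\le(\kappa\sqrt{3N})^k$. Put $T=T_1\otimes\dots\otimes T_m\otimes\mathrm{id}_Y$.

**Pairing the tensors.** We have $y^*_{\nu'}(y_\nu)=0$ for $\nu\ne\nu'$. So $\langle Tt,z\rangle$ receives contributions only from diagonal terms whose pattern $\lambda$ is good for both schedules and killed by neither.

Such a pattern is zero. Being $v$-good and never killed, it has no entry $1$ at an index with $d_r<\infty$. An index with $d_r=\infty$ is last in its group, so any entry $-1$ would make its $v$-group kill $\lambda$. Thus $\lambda$ has no entry $-1$. The same argument for the $u$-schedule shows that it has no entry $1$.

The zero pattern has $N^k$ basis vectors, each contributing $\mu_0=1$. Since $\varepsilon_u$ is dual to $\pi_{u^*}$, (14) yields
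$$N^k=\langle Tt,z\rangle\le\varepsilon_u(Tt)\,\pi_{u^*}(z)\le\kappa^{2k}(3N)^{k/2}\,\varepsilon_u(t).$$
Comparing with (13) gives (1). All the spaces involved have dimension at most $(3N)^k$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**(a)** If $\mathbf p$ is a subsequence of $\mathbf q$, delete the surplus $P$-letters and absorb repeated blocks $\mathbf I$. This gives $\beta_{\mathbf p}\le\beta_{\mathbf q}$.

Conversely, suppose $\beta_{\mathbf p}\lesssim\beta_{\mathbf q}$. By Theorem A, the defining words $u$ and $v$ have an admissible shuffle. By (S1), the first $p_r$-letter of $v$ after the $r$-th $P$-letter of $u$ is $P_{p_r}$. Say it is the $\varphi(r)$-th $P$-letter of $v$, so that $q_{\varphi(r)}=p_r$.

Since $\mathbf p$ is reduced, $\varphi(r+1)\ne\varphi(r)$. Suppose $\varphi(r+1)<\varphi(r)$. Then a block $\mathbf I$ of $v$ separates these two letters. Its letter $I_{p_r}$ comes after the $r$-th $P$-letter of $u$ and before the $\varphi(r)$-th $P$-letter of $v$. This contradicts the definition of $\varphi(r)$. So $\varphi$ is strictly increasing, and $\mathbf p$ is a subsequence of $\mathbf q$.

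**(b)** Permuting the variables does not change a norm's restriction to symmetric tensors, and the $I_j$ commute. Hence $\beta^s_{\rho\mathbf q}=\beta^s_{\mathbf q}$, which proves sufficiency.

Conversely, suppose $\mathbf p=(p_1,\dots,p_k)$ is a subsequence of no $\rho\mathbf q$. We first construct one sequence $\mathbf h$ that contains every $\rho\mathbf q$ but not $\mathbf p$.

A sequence avoids the reduced sequence $\mathbf p$ exactly when it is a concatenation of $k$ possibly empty pieces, the $r$-th of which omits $p_r$. For one direction, cut just before the first $p_1$, then just before the next $p_2$, and so on. For the other, induction shows that the $r$-th term of an occurrence of $\mathbf p$ must lie beyond the $r$-th piece, which is impossible for $r=k$.

Cut every $\rho\mathbf q$ in this way. Let $\mathbf h$ consist of all the first pieces, then all the second pieces, and so on. It has the required properties.

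By (a), for each $R$ there is a tensor $t\in E_1\otimes\dots\otimes E_n$ on finite-dimensional spaces with
$$\beta_{\mathbf h}(t)\le1,\qquad\beta_{\mathbf p}(t)\ge R.$$
Both norms respect subspaces in the first $m$ variables, and every finite-dimensional space is $2$-isomorphic to a subspace of an $\ell_\infty$-space. Since $R$ is arbitrary, we may assume that $E_1,\dots,E_m$ are $\ell_\infty$-spaces.

Let $E$ be the $\ell_\infty$-sum of $E_1,\dots,E_n$. Put $\tau=\sum_{\sigma\in S_n}t^\sigma\in\otimes^{n,s}E$, where $t^\sigma$ is $t$ with its factors permuted. Projecting the $i$-th factor onto $E_i$ for each $i$ sends $\tau$ to $t$. So $\beta_{\mathbf p}(\tau)\ge R$.

We claim that $\beta_{\mathbf q}(t^\sigma)\le1$ for every $\sigma$. If $\sigma$ keeps $E_n$ in the last place, then for some $\rho$,
$$\beta_{\mathbf q}(t^\sigma)=\beta_{\rho\mathbf q}(t)\le\beta_{\mathbf h}(t)\le1.$$
Otherwise the last factor is an $\ell_\infty$-space. On all tuples with this last factor, (3) gives $I_1\cdots I_mP_j\varepsilon=\varepsilon$ for each $j\le m$. By induction, $\beta_{\mathbf q}=\varepsilon$ on these tuples. So $\beta_{\mathbf q}(t^\sigma)=\varepsilon(t)\le1$, proving the claim.

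Thus $\beta_{\mathbf q}(\tau)\le n!$ while $\beta_{\mathbf p}(\tau)\ge R$. This proves (b).

**The consequences.** The alternating sequences give a strictly increasing chain by (b). By (2), $\beta_{\mathbf p}=\varepsilon$ on $\ell_1$-spaces. By polarization, $\varepsilon\le(n^n/n!)\,\varepsilon_{n,s}$ on symmetric tensors. Passing to quotients gives
$$\varepsilon_{n,s}\le\beta^s_{\mathbf p}\le\frac{n^n}{n!}\,\backslash\varepsilon_{n,s}/.$$
Finally, there are $m(m-1)^{k-1}$ reduced sequences of length $k$, and each has at most $m!$ relabellings. By (b), different relabelling classes of the same length give incomparable norms. ∎
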